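\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\teich}{\mathcal{T}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\vst}{\mathbf{v}}
\DeclareMathOperator{\aff}{aff}

\title[Faces of the unit tangent spheres of Thurston's metric]{A short proof of the dimension formula for the faces of the unit tangent spheres of Thurston's metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Ohshika and Papadopoulos on Thurston's metric on the Teichm\"uller space of a closed surface of genus $g\geq 2$: the face of a unit tangent sphere associated with a chain-recurrent geodesic lamination $\lambda$ has dimension $6g-6-C(\lambda)$, where $C(\lambda)$ is the complexity of $\lambda$. The upper bound comes from linear equations satisfied by stretch vectors. The lower bound is combinatorial. We enlarge $\lambda$, raising its complexity by one at a time, and obtain a chain of faces of the required length. The proof also identifies the affine hull of every face.
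\end{abstract}

\maketitle

\section{Introduction}

Thurston's metric on Teichm\"uller space compares two hyperbolic structures on a surface by means of the best Lipschitz map between them. It is a Finsler metric whose unit spheres have both flat pieces and corners. Thurston showed in \cite[Theorem 10.1]{ThM} that the faces of codimension one of a unit tangent ball are indexed by the simple closed geodesics and cover almost all of its boundary. Bar-Natan, Ohshika and Papadopoulos \cite{BOP} then indexed all the faces by chain-recurrent geodesic laminations. Their result leaves open the dimensions of the faces, which were asked for in \cite[Question 7.12]{HOP}.

The answer was given by Ohshika and Papadopoulos in \cite[Theorem 4.1]{OP}. For a closed surface of genus $g\geq 2$, the face $F_\lambda$ associated with $\lambda$ has dimension $6g-6-C(\lambda)$, where the complexity $C(\lambda)$ is defined in terms of a train track approximating $\lambda$. They apply this formula to the combinatorial type of the unit spheres, to their automorphisms and to the cotangent spheres. Their proof realises tangential measures by measured foliations and differentiates the cataclysm coordinates. It then examines the sphere near an interior point of $F_\lambda$. This last step rests on the continuity of stretch vectors and on a comparison between Hausdorff convergence of laminations and of faces \cite[Proposition 2.10]{OP}.

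In this paper, we prove the formula (Theorem~\ref{dimension}) without any local study of the sphere. The complexity $C(\lambda)$ is the dimension of the space of transverse cocycles for $\lambda$. Each cocycle gives a linear equation satisfied on $F_\lambda$, and this bounds the dimension from above. For the bound from below, we show that a non-maximal chain-recurrent lamination is contained in another one whose complexity is larger by exactly one (Proposition~\ref{one step}). Repeating this, we get a strictly decreasing chain of $6g-5-C(\lambda)$ faces starting with $F_\lambda$, and the dimension drops at each step of such a chain.

No result of \cite{OP} is used. We do use the indexing of faces from \cite{BOP}, which is part of the statement of the theorem. Apart from this, we need only classical facts on laminations, train tracks and shear coordinates, which are stated in \S\ref{prelim}.

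Our upper bound is the idea of \cite[\S10]{ThM} and \cite{OP} in a dual form, with Bonahon's length functions \cite{BoS} in place of tangential measures. The ingredients of the lower bound also have precedents. Positivity conditions on transverse cocycles like the one in Lemma~\ref{criterion} occur in Bonahon's description of the tangent cones of measured lamination space \cite{BoG}; see also \cite[\S10]{BD}. Enlarging a recurrent train track while following the dimension of its weight space is a device used by Hamenst\"adt \cite[\S2]{Ha}. The minimality argument in Proposition~\ref{one step} is the usual one for the extreme rays of a polyhedral cone. Our contribution is the observation that the lower bound reduces to combinatorics of this kind.

\section{Preliminaries}\label{prelim}

\subsection{Generalities}
We fix a closed oriented surface $S$ of genus $g\geq 2$, and write $\teich(S)$ for its Teichm\"uller space, which has dimension $6g-6$.

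Let $\mathcal B$ be a compact convex set with non-empty interior in a finite-dimensional vector space. A \emph{face} of $\mathcal B$, or of the sphere $\partial\mathcal B$, is a non-empty convex set $F\subsetneq\mathcal B$ which contains every segment of $\mathcal B$ having an interior point in $F$. Its dimension is that of its affine hull $\aff F$. The following lemma is standard.

\begin{lemma}\label{convex}
Every face $F$ is equal to $\mathcal B\cap\aff F$. Consequently, if $F'\subsetneq F$ are faces, then $\dim F'<\dim F$.
\end{lemma}

\begin{proof}
Let $q$ be a point in the relative interior of $F$, and let $p\neq q$ be a point of $\mathcal B\cap \aff F$. The segment from $p$ to $q$ can be prolonged slightly beyond $q$ within $F$, and so $p\in F$. Two nested faces of the same dimension have the same affine hull, and therefore coincide.
\end{proof}

\subsection{Chain-recurrent geodesic laminations}
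Geodesic laminations are non-empty, and are realised in an auxiliary hyperbolic metric on $S$. A \emph{multi-curve} is a lamination all of whose leaves are closed. A lamination is \emph{chain-recurrent} if multi-curves approximate it in the Hausdorff topology, and \emph{maximal} if its complementary regions are ideal triangles. A leaf is \emph{isolated} if each of its points has a neighbourhood meeting the lamination in a single arc. We use two facts about laminations.

\begin{enumerate}[(L1)]
\item A lamination consists of finitely many minimal sublaminations and finitely many non-compact isolated leaves \cite[\S4.2]{CEG}. Minimal laminations are chain-recurrent \cite[\S2.2]{BOP}.
\item Every chain-recurrent lamination is contained in one which is both chain-recurrent and maximal (\cite[\S10]{ThM}; a proof is written out in \cite[\S2.2]{BOP}).
\end{enumerate}

Our train tracks are trivalent, and each comes with a neighbourhood foliated by ties. A train track $\tau$ \emph{carries} a lamination $\nu$ if $\nu$ lies in the interior of this neighbourhood and is transverse to the ties. It is \emph{adapted} to $\nu$ if, in addition, its complementary regions are isotopic to deformation retracts of those of $\nu$, with the cusps of $\tau$ corresponding to the spikes of $\nu$. This is the terminology of \cite{OP}; Bonahon says that $\tau$ carries $\nu$ snugly. In this case every tie meets $\nu$.

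Let $W(\tau)$ be the vector space of real weights on the branches of $\tau$ which satisfy the switch conditions. A multi-curve carried by $\tau$ gives an element of $W(\tau)$, by counting its passages through each branch. We use two facts about train tracks; see \cite[\S8.9]{ThL} and \cite[Chapter 1]{PH}.

\begin{enumerate}[(T1)]
\item Suppose that $\tau$ carries $\lambda$. Then every multi-curve sufficiently close to $\lambda$ is carried by $\tau$, and passes through all the branches through which $\lambda$ passes.
\item For every lamination $\nu$ and every $\epsilon>0$, there is a train track adapted to $\nu$, with ties shorter than $\epsilon$, on which every system of positive integer weights satisfying the switch conditions determines a multi-curve within Hausdorff distance $\epsilon$ of $\nu$.
\end{enumerate}

The first holds because the tangent lines of laminations converge when the laminations do. The train tracks in the second are Thurston's nearly geodesic ones, obtained by collapsing thin neighbourhoods of $\nu$.

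\subsection{Stretch vectors}
For $x\in\teich(S)$, let $\mathcal S_x\subset T_x\teich(S)$ be the unit sphere of Thurston's norm. A maximal lamination $\mu$ determines a stretch ray $(x_t)_{t\geq0}$ with $x_0=x$ \cite[\S4]{ThM}. The velocity of this ray at $t=0$ is the \emph{stretch vector} $\vst_\mu(x)\in\mathcal S_x$. For a chain-recurrent lamination $\lambda$, we set
\[
F_\lambda=\operatorname{conv}\{\vst_\mu(x)\mid \mu\supset\lambda \text{ is maximal and chain-recurrent}\}.
\]

\begin{theorem}[{\cite[Theorem 4.1]{BOP}}]\label{face}
The map $\lambda\mapsto F_\lambda$ is a bijection from the set of chain-recurrent geodesic laminations onto the set of faces of $\mathcal S_x$.
\end{theorem}

\subsection{Transverse cocycles and shear coordinates}
The \emph{plaques} of a lamination $\lambda$ are the components of the complement of its lift to the universal cover of $S$. A \emph{transverse cocycle} for $\lambda$ is a symmetric, $\pi_1(S)$-invariant, real-valued function $\alpha$ on pairs of plaques such that
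\[
\alpha(P,Q)=\alpha(P,R)+\alpha(R,Q)
\]
whenever a geodesic segment from $P$ to $Q$ meets $R$. These cocycles form a vector space $\HH(\lambda)$. If $\lambda\subset\nu$, then each plaque of $\nu$ lies in a plaque of $\lambda$. We thereby identify $\HH(\lambda)$ with the subspace of those $\alpha\in\HH(\nu)$ for which $\alpha(P,Q)$ depends only on the plaques of $\lambda$ containing $P$ and $Q$.

For a tie $k$ of a train track carrying $\lambda$, we put $\alpha(k)=\alpha(P,Q)$, where $P$ and $Q$ contain the endpoints of a lift of $k$.

\begin{theorem}[{Bonahon \cite[Theorem 11]{BoT}}]\label{weights}
If $\tau$ is adapted to $\lambda$, then evaluation on the ties is an isomorphism from $\HH(\lambda)$ to $W(\tau)$.
\end{theorem}

A transverse cocycle is the same thing as a transverse H\"older distribution \cite{BoT}. Integrating this distribution against arc length along the leaves, in the metric $y\in\teich(S)$, gives the \emph{length} $\ell_\alpha(y)$ \cite{BoG,BoS}. The length is linear in $\alpha$. It depends only on the distribution, and so does not change when $\alpha$ is regarded as a cocycle for a larger lamination.

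\begin{theorem}[{Bonahon \cite[Theorems A and E]{BoS}; see also \cite{SB}}]\label{shear}
Let $\mu$ be a maximal lamination. The shearing cocycle defines a diffeomorphism $\sigma_\mu$ from $\teich(S)$ onto an open cone in $\HH(\mu)$. Thurston's bilinear form $\omega_\mu$ on $\HH(\mu)$ is non-degenerate, and
\[
\ell_\alpha(y)=\omega_\mu(\alpha,\sigma_\mu(y))\qquad\text{for all }\alpha\in\HH(\mu),\ y\in\teich(S).
\]
\end{theorem}

In these coordinates, the stretch ray along $\mu$ is given by
\begin{equation}\label{ray}
\sigma_\mu(x_t)=e^t\sigma_\mu(x);
\end{equation}
see \cite[\S\S4 and 9]{ThM} and \cite[\S2]{DLRT}.

\section{The complexity of chain-recurrent laminations and of their extensions}

We first recall how the complexity is defined in \cite[\S3]{OP}. Let $\tau$ be a train track with set of branches $B$. Let $E\subset\reals^B$ be the span of the vectors $e_{b_1}+e_{b_2}-e_{b_3}$, one for each switch, where $b_1,b_2$ arrive at the switch from one side and $b_3$ from the other. Tangential measures on $\tau$ are non-negative elements of $\reals^B$, taken up to the moves which add a multiple of one of these vectors. Their classes form the positive part $M^*(\tau)$ of the vector space $\reals^B/E$, and $\dim M^*(\tau)$ means the dimension of this vector space.

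\begin{definition}
The \emph{complexity} of a chain-recurrent lamination $\lambda$ is $C(\lambda)=\dim M^*(\tau)$, where $\tau$ is a train track adapted to $\lambda$.
\end{definition}

The switch conditions say that $W(\tau)$ is the orthogonal complement of $E$ in $\reals^B$. Hence Theorem~\ref{weights} gives
\begin{equation}\label{complexity}
C(\lambda)=\dim W(\tau)=\dim\HH(\lambda),
\end{equation}
whatever the choice of $\tau$. By (L2) and Theorem~\ref{shear}, we have $C(\lambda)\leq 6g-6$, with equality if $\lambda$ is maximal.

We call a lamination $\nu\supset\lambda$ a \emph{finite extension} of $\lambda$ if $\nu\setminus\lambda$ consists of isolated leaves $l_1,\dots,l_n$ of $\nu$, closed or not, with $n\geq1$. The \emph{mass} of $\alpha\in\HH(\nu)$ on $l_i$ is $m_i(\alpha)=\alpha(P,P')$, where $P$ and $P'$ are the two plaques adjacent to a lift of $l_i$. A compact transverse arc which misses $\lambda$ meets $\nu$ in a compact discrete set, that is, in finitely many points. In particular, if a tie $k$ misses $\lambda$, then $\alpha(k)$ is the sum of the masses of the leaves which it crosses, counted with multiplicity.

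\begin{lemma}\label{kernel}
For a finite extension $\nu$ of a lamination $\lambda$, the kernel of the linear map $m=(m_1,\dots,m_n)\colon\HH(\nu)\to\reals^n$ is $\HH(\lambda)$.
\end{lemma}

\begin{proof}
The two plaques $P,P'$ adjacent to a lift of $l_i$ lie in the same plaque of $\lambda$, so $m$ vanishes on $\HH(\lambda)$. Conversely, suppose that $m(\alpha)=0$. For every plaque $Q$ of $\nu$, the cocycle relation gives
\[
\alpha(P,Q)-\alpha(P',Q)=\pm m_i(\alpha)=0.
\]
Two plaques of $\nu$ in the same plaque of $\lambda$ are joined by a geodesic segment which crosses only finitely many leaves, all of them lifts of the $l_i$. Thus the value of $\alpha$ on a pair of plaques depends only on the plaques of $\lambda$ containing them.
\end{proof}

The masses detect chain-recurrence.

\begin{lemma}\label{criterion}
A finite extension $\nu$ of a chain-recurrent lamination $\lambda$ is chain-recurrent if and only if some $\alpha\in\HH(\nu)$ has positive mass on each of $l_1,\dots,l_n$.
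\end{lemma}

\begin{proof}
Suppose that $\nu$ is chain-recurrent. Choose a point on each $l_i$. By (T2), there is a train track $\tau$ adapted to $\nu$ whose ties are so short that the tie $k_i$ through this point meets no leaf other than $l_i$. By (T1), a multi-curve close to $\nu$ gives an element of $W(\tau)$ which is positive on every branch. Let $\alpha\in\HH(\nu)$ be the corresponding cocycle. Then $\alpha(k_i)$ is positive, and is a positive integer multiple of $m_i(\alpha)$. Hence $m_i(\alpha)>0$.

Conversely, suppose that all the masses of $\alpha$ are positive. Given $\epsilon>0$, take a train track $\tau$ adapted to $\nu$ as in (T2). The weight system $w\in W(\tau)$ of $\alpha$ is positive on every branch through which $\lambda$ does not pass, since there it is a non-empty sum of masses. By (T1), a multi-curve close to $\lambda$ gives a non-negative $u\in W(\tau)$ which is positive on all the other branches. Therefore $w+Nu$ is positive on every branch when $N$ is large. The switch conditions have integer coefficients, so they also have a solution in positive integers. This gives a multi-curve within distance $\epsilon$ of $\nu$.
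\end{proof}

The next proposition is the key to the lower bound.

\begin{proposition}\label{one step}
Let $\lambda$ be a chain-recurrent lamination which is not maximal. Then there is a chain-recurrent lamination $\nu\supsetneq\lambda$ with $C(\nu)=C(\lambda)+1$.
\end{proposition}

\begin{proof}
We first check that $\lambda$ has a chain-recurrent finite extension. By (L2), there is a chain-recurrent lamination $\mu\supsetneq\lambda$. If every minimal sublamination of $\mu$ lies in $\lambda$, then $\mu$ is a finite extension by (L1). Otherwise, some minimal sublamination of $\mu$ is disjoint from $\lambda$. Approximating it by a multi-curve, we find a simple closed geodesic $c$ disjoint from $\lambda$. The multi-curves close to $\lambda$ miss $c$, so the finite extension $\lambda\cup c$ is chain-recurrent.

Now choose a chain-recurrent finite extension $\nu=\lambda\cup l_1\cup\dots\cup l_n$ with $n$ as small as possible, and let $V=m(\HH(\nu))\subset\reals^n$. By \eqref{complexity} and Lemma~\ref{kernel}, we have $\dim V=C(\nu)-C(\lambda)$. By Lemma~\ref{criterion}, $V$ contains a vector $p$ with positive coordinates. We shall show that $p$ spans $V$.

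Let $q\in V$, and put $s=\min_i q_i/p_i$. The vector $q-sp\in V$ has non-negative coordinates, at least one of which is zero. Write it as $m(\alpha)$, and suppose that it is not the zero vector. Delete from $\nu$ the leaves $l_i$ with $m_i(\alpha)=0$. Since these leaves are isolated, what remains is a finite extension $\nu'$ of $\lambda$, obtained by adding fewer than $n$ leaves. By Lemma~\ref{kernel} applied to $\nu'\subset\nu$, the cocycle $\alpha$ belongs to $\HH(\nu')$. It has positive mass on every leaf of $\nu'\setminus\lambda$, so $\nu'$ is chain-recurrent by Lemma~\ref{criterion}. This contradicts the choice of $n$. Hence $q=sp$.
\end{proof}

\section{Dimensions of faces}

For a point $x\in\teich(S)$ and a chain-recurrent lamination $\lambda$, we set
\[
A_\lambda=\{v\in T_x\teich(S)\mid d_x\ell_\alpha(v)=\ell_\alpha(x)\text{ for all }\alpha\in\HH(\lambda)\}.
\]

\begin{theorem}\label{dimension}
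For every $x\in\teich(S)$ and every chain-recurrent geodesic lamination $\lambda$, the face $F_\lambda$ of $\mathcal S_x$ satisfies
\[
\dim F_\lambda=6g-6-C(\lambda).
\]
Moreover, its affine hull is $A_\lambda$, and $F_\lambda=\mathcal S_x\cap A_\lambda$.
\end{theorem}

\begin{proof}
Put $d=6g-6-C(\lambda)$. We first prove that $\dim F_\lambda\leq d$. Let $\mu$ be any maximal chain-recurrent lamination containing $\lambda$, and let $\alpha\in\HH(\lambda)\subset\HH(\mu)$. By Theorem~\ref{shear} and \eqref{ray}, we have $\ell_\alpha(x_t)=e^t\ell_\alpha(x)$ on the stretch ray along $\mu$. Differentiating at $t=0$, we get $\vst_\mu(x)\in A_\lambda$. Since $A_\lambda$ is an affine subspace, it contains $F_\lambda$.

For any one such $\mu$, Theorem~\ref{shear} also gives
\[
d_x\ell_\alpha(v)=\omega_\mu(\alpha,d_x\sigma_\mu(v)).
\]
As $d_x\sigma_\mu$ is onto and $\omega_\mu$ is non-degenerate, the linear map $\alpha\mapsto d_x\ell_\alpha$ is injective. By \eqref{complexity}, the subspace $A_\lambda$ is therefore defined by $C(\lambda)$ independent equations, and $\dim F_\lambda\leq\dim A_\lambda=d$.

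We next prove that $\dim F_\lambda\geq d$. Starting from $\lambda$, apply Proposition~\ref{one step} as long as the lamination obtained is not maximal. Each application raises the complexity by one. The complexity never exceeds $6g-6$, and it takes this value on maximal laminations. So the process stops after exactly $d$ steps, and gives chain-recurrent laminations
\[
\lambda=\lambda_0\subsetneq\lambda_1\subsetneq\dots\subsetneq\lambda_d.
\]
The sets $F_{\lambda_j}$ are nested by their definition, and they are distinct faces by Theorem~\ref{face}:
\[
F_\lambda=F_{\lambda_0}\supsetneq F_{\lambda_1}\supsetneq\dots\supsetneq F_{\lambda_d}\neq\emptyset.
\]
By Lemma~\ref{convex}, the dimension drops at each step. Hence $\dim F_\lambda\geq d$.

Finally, $F_\lambda$ is contained in $A_\lambda$ and has the same dimension, so $\aff F_\lambda=A_\lambda$. Lemma~\ref{convex} then gives $F_\lambda=\mathcal S_x\cap A_\lambda$.
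\end{proof}

\end{document}
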